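\documentclass[a4paper]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\bits}{\{0,1\}^{\omega}}
\newcommand{\WF}{\mathit{WF}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\sfrom}{\mathsf{from}}
\newcommand{\sto}{\mathsf{to}}

\title{Inclusion of timed B\"uchi automata is $\Pi^1_2$-complete, even with one clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We determine the complexity of language inclusion and universality
  for timed B\"uchi automata. Alur and Dill proved in 1994 that these
  problems are $\Pi^1_1$-hard, and left their exact complexity open.
  We show that they are $\Pi^1_2$-complete. The lower bound holds for
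  automata with a single clock and no guards other than $x\le 1$ and
  $x>1$, although inclusion in such automata is decidable over finite
  words. We deduce that determinisability and complementability are
  also $\Pi^1_2$-complete, and so is universality of B\"uchi automata
  with one register.
\end{abstract}

\section{Introduction}

Timed B\"uchi automata~\cite{AD94} are used to describe both real-time
systems and their liveness properties. The usual verification method
takes the product of the system with an automaton for the forbidden
behaviours. It then looks for a reachable accepting cycle that can be
repeated forever. Much effort has gone into making this search
efficient~\cite{Laarman13,DHSTW14,HSTW20}.

The situation is different when the specification $\Bb$ describes the
allowed behaviours. We must then decide the inclusion
$L(\Aa)\subseteq L(\Bb)$, and timed automata are not closed under
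complement. Alur and Dill showed that inclusion is undecidable, and in
fact $\Pi^1_1$-hard. They left open whether it belongs to
$\Pi^1_1$~\cite[Section~5]{AD94}. The question was taken up again
in~\cite{MP02} and, to our knowledge, has not been answered.

The answer decides whether the usual method can be saved in principle.
Fair termination of programs is $\Pi^1_1$-complete~\cite{Har86}. If
inclusion were in $\Pi^1_1$, we could translate $\Aa$ and $\Bb$ into a
computable system, possibly with infinitely many states, that has an
accepting run exactly when the inclusion fails. Ranking functions on
this system would then give a complete proof method~\cite{Var91}.

Still less is known when $\Bb$ has one clock. In this case inclusion
is decidable over finite words~\cite{OW04} and undecidable over
infinite words~\cite{ADOW05,LW08}. One clock can check only an
unreliable encoding of a computation, and the known reductions start
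from problems on the first level of the arithmetical hierarchy.

In this paper we settle both cases. \emph{Universality, inclusion and
  equivalence of timed B\"uchi automata are $\Pi^1_2$-complete, for
  every positive number of clocks} (Theorem~\ref{thm:main}). In
particular the translation above does not exist. The lower bound needs
no equality guards: the automaton only asks whether more than one time
unit has passed since the last reset. For inclusion, the bound holds
with a fixed specification and with systems that have no clocks.

\begin{figure}[tbhp]
  \centering
  \begin{tikzpicture}[->,>=stealth,auto,node distance=3.1cm,font=\small]
    \node[state,initial,initial text=] (q0) {$q_0$};
    \node[state] (q1) [right of=q0] {$q_1$};
    \node[state] (q2) [right of=q1] {$q_2$};
    \node[state,accepting] (q3) [right of=q2] {$q_3$};
    \path (q0) edge[loop above] node{$a$ or $\#$} (q0)
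      (q0) edge node{$a,\ \{x\}$} (q1)
      (q1) edge[loop above] node{$a$} (q1)
      (q1) edge[bend left=15] node{$\#$} (q2)
      (q2) edge[bend left=15] node{$a,\ x>1,\ \{x\}$} (q1)
      (q2) edge[loop above] node{$a,\ x\le 1$} (q2)
      (q2) edge[bend right=15] node[below]{$a,\ x\le 1,\ \{x\}$} (q3)
      (q3) edge[bend right=15] node[above]{$\#$} (q2)
      (q3) edge[loop above] node{$a$} (q3);
  \end{tikzpicture}
  \caption{An automaton detecting drift. Here $a$ stands for any
    letter other than $\#$, and $\{x\}$ denotes a reset.}
  \label{fig:drift}
\end{figure}

Figure~\ref{fig:drift} shows the first ingredient of the proof.
Suppose that the letter $\#$ cuts a word into rows, and that each
letter has a successor in the next row: the first event more than one
time unit later. A row may also contain inserted letters, which are
not successors. The automaton selects one letter in each row. It takes
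either the successor of its previous choice or a letter to the left of
that successor, and it accepts if it goes to the left infinitely
often. If letters are inserted only at the ends of rows, then each
such move lowers the selected position, and the word is rejected. If
letters are inserted infinitely often at positions up to some $k$,
then the automaton accepts by always selecting position $k$. So in a
rejected word the rows may grow without bound, but each initial part
of them is eventually undisturbed.

We cannot simply run a Turing machine on these rows, since there may be
no moment after which all insertions stop. We therefore restart the
machine infinitely often. Each bit of its input eventually settles, and
each finite part of its computation on the limit input is eventually
reproduced correctly. The machine lists the edges of a tree by pointing
at tape cells. The second ingredient is another accepting cycle, in
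which the clock remembers a cell and follows these edges. The rejected
words then describe precisely the inputs for which the tree has no
infinite branch. Whether such an input exists is a
$\Sigma^1_2$-complete question.

\paragraph{Related work}

Our starting point is the paper of Deshpande, Herbreteau, Srivathsan,
Tran and Walukiewicz~\cite{DHSTW14}, who test in polynomial time
whether a given cycle can be iterated forever. They point out that in
dense time this is possible even if each iteration strictly decreases
a difference of clocks. The accepting cycle in Figure~\ref{fig:drift}
relies on the same effect. Iterability has recently been shown
decidable for all loops given by non-strict linear constraints over
the reals~\cite{KOW26}. Another sense in which liveness is harder than
safety is established in~\cite{HSTW20}: B\"uchi emptiness remains hard
when the result of a zone-based reachability analysis is given.

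The closest constructions to ours are those of Abdulla, Deneux,
Ouaknine and Worrell~\cite{ADOW05} and of Lasota and
Walukiewicz~\cite{LW08}. The idea of detecting infinitely many
insertions by a drifting run is theirs. They use it to force the
encoded computation to have bounded space. We forbid drift in one
direction only, which leaves an infinite tape. Encodings that avoid
equality guards appear in~\cite{HR00,PW12}. Moura and
Pinto~\cite{MP02} prove $\Pi^1_1$-completeness of universality for
some timed automata with restricted nondeterminism.

Completeness for $\Pi^1_2$ is known for the inclusion of
$\omega$-languages of recursive automata and Turing
machines~\cite{Sis89,CC89}, one-counter automata~\cite{Fin09} and
Petri nets~\cite{FS21}. Letting an accepting run guess a branch of a
tree is a standard device in that area. Finkel~\cite{Fin06}, following
questions of Tripakis~\cite{Tri06}, showed that determinisability and
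complementability of timed B\"uchi automata are $\Pi^1_1$-hard.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} recalls the definitions and the easy upper
bound. Section~\ref{sec:drift} introduces tables and shows that a
table without drift stabilises. Section~\ref{sec:trails} uses tables
to simulate machines, and ends with the main theorem.
Section~\ref{sec:consequences} gives its consequences.

\section{Preliminaries}
\label{sec:prelim}

This section contains only standard material. We follow the
conventions of~\cite{AD94}; the others are discussed in
Remark~\ref{rem:conventions}.

A \emph{timed word} over a finite alphabet $\Sigma$ is an infinite
sequence of \emph{events} $(a_0,\tau_0)(a_1,\tau_1)\cdots$, where
$a_i\in\Sigma$ and the real numbers $0<\tau_0<\tau_1<\cdots$ are
unbounded. Its \emph{letter sequence} is $a_0a_1\cdots$.

A \emph{timed B\"uchi automaton} (TBA) has finitely many states, some
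of them initial and some accepting, finitely many clocks, and finitely
many transitions $(q,a,g,R,q')$. Here $a$ is a letter, $R$ is a set of
clocks, and the \emph{guard} $g$ is a conjunction of comparisons of a
clock with a natural number. A run starts at time $0$ in an initial
state with all clocks at $0$, and clocks grow at rate one. At each
event the run takes a transition labelled by the current letter whose
guard is true, and then sets the clocks of $R$ to $0$. A run is
accepting if it visits accepting states infinitely often. We write
$L(\Aa)$ for the set of words on which $\Aa$ has an accepting run. The
other words are \emph{rejected}, and $\Aa$ is \emph{universal} if it
rejects no word.

\begin{definition}
  A TBA is \emph{simple} if it has one clock $x$, and each of its
  guards is $\mathit{true}$, $x\le 1$ or $x>1$.
\end{definition}
A disjoint union of simple automata, sharing the clock, is simple.

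A property of numbers and infinite sequences of numbers is $\Pi^1_1$
if it can be written as $\forall f\,\varphi$, and $\Pi^1_2$ if it can
be written as $\forall f\,\exists g\,\varphi$. Here $f,g$ range over
$\Nat^\omega$ and $\varphi$ is arithmetical, that is, it quantifies
only over numbers. The complements of $\Pi^1_2$ properties are
$\Sigma^1_2$, and $\Delta^1_2=\Sigma^1_2\cap\Pi^1_2$. These classes
are closed under conjunction, disjunction and quantification over
numbers, and $\Pi^1_1$ is strictly contained in $\Pi^1_2$.
Completeness refers to computable many-one reductions.

A subset of a Polish space is \emph{analytic} if it is the projection
of a Borel subset of the product of this space with $\Nat^\omega$.
Continuous preimages of analytic sets are analytic. We view timed
words as points of the product space $(\Sigma\times\RR)^\omega$, where
they form a Borel set.

A \emph{tree family} $T$ is an algorithm that, with any oracle
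$\alpha\in\bits$, decides a prefix-closed set
$T(\alpha)\subseteq\Nat^*$. We put
\[
  \WF(T)=\{\alpha\in\bits \mid T(\alpha)\text{ has no infinite branch}\}.
\]
We use Kleene's normal form and a classical fact about well-founded
trees.

\begin{theorem}[\cite{Rog67,Mos09,Kec95}]\label{thm:kleene}
  \begin{enumerate}
  \item The sets $\WF(T)$ are exactly the $\Pi^1_1$ subsets of $\bits$.
  \item There is a computable sequence of tree families
    $(T_e)_{e\in\Nat}$ such that $\{e\mid \WF(T_e)=\emptyset\}$ is
    $\Pi^1_2$-complete.
  \item There is a tree family $T_*$ such that $\WF(T_*)$ is not
    analytic.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:upper}
  The language of a TBA is analytic. Universality, inclusion and
  equivalence of TBA are in $\Pi^1_2$.
\end{lemma}
\begin{proof}
  Code a timed word by an element of $\Nat^\omega$ listing its letters
  and, for all $i$ and $m$, a rational within $2^{-m}$ of $\tau_i$.
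  Being a code is an arithmetical property. A run is given by its
  sequence of transitions. In a run, the value of a clock at event $i$
  is $\tau_i$, or $\tau_i-\tau_j$ where $j$ is the event of its last
  reset. So the relation ``$\rho$ is an accepting run of $\Aa$ on $w$''
  is Borel, and it is arithmetical in the codes, uniformly in $\Aa$.
  Its projection is $L(\Aa)$. Inclusion says that for all $w$ and
  $\rho$ there is $\rho'$ such that, if $\rho$ is an accepting run of
  $\Aa$ on $w$, then $\rho'$ is an accepting run of $\Bb$ on $w$.
  Universality is an inclusion, and equivalence is a conjunction of
  two inclusions.\qed
\end{proof}

\section{Drift and stability}
\label{sec:drift}

With one clock we can follow a letter forward in time, but we cannot
check that a letter has a predecessor. In this section we show how to
limit the resulting insertions. We first describe the situation
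without reference to time.

\begin{definition}
  A \emph{table} over a finite alphabet $\Gamma$ consists of nonempty
  words $r_0,r_1,\dots$ over $\Gamma$, called \emph{rows}, and of
  injective maps
  \[
    s_n:\{0,\dots,|r_n|-1\}\to\{0,\dots,|r_{n+1}|-1\}.
  \]
  A \emph{cell} is a pair $(n,k)$ with $0\le k<|r_n|$. It has
  \emph{position} $k$, \emph{label} $r_n(k)$ and \emph{successor}
  $(n+1,s_n(k))$. Its \emph{descendants} are the cells obtained by
  taking the successor one or more times.
\end{definition}

By injectivity the lengths of rows never decrease. A table is
\emph{straight} if $s_n(k)=k$ for every cell $(n,k)$. It is
\emph{stable} if, for every position $k$ that occurs in it, we have
$s_n(k)=k$ for all sufficiently large $n$. The point from which this
holds may depend on $k$.

\begin{definition}
  A \emph{thread} is a sequence of cells $(n,k_n)_{n\ge n_0}$ such
  that $k_{n+1}\le s_n(k_n)$ for all $n\ge n_0$. The thread
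  \emph{drifts} if this inequality is strict for infinitely many $n$.
\end{definition}

\begin{lemma}\label{lem:drift}
  A straight table has no drifting thread. A table with no drifting
  thread is stable.
\end{lemma}
\begin{proof}
  In a straight table the positions along a thread form a
  non-increasing sequence of natural numbers, so they decrease only
  finitely often.

  Suppose that a table is not stable. Let $k$ be the least position
  such that $s_n(k)\ne k$ for infinitely many $n$. There is $n_0$ such
  that for all $n\ge n_0$ the row $r_n$ has a position $k$, and $s_n$
  fixes $0,\dots,k-1$. By injectivity $s_n(k)\ge k$ for these $n$, and
  the inequality is strict infinitely often. So $(n,k)_{n\ge n_0}$ is
  a drifting thread.\qed
\end{proof}

\subsection{Timed words as tables}

We encode tables over $\Gamma$ by timed words over
$\Sigma=(\Gamma\times\{0,1\})\cup\{\#\}$. The letter $(\gamma,c)$ has
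\emph{colour} $c$, and $\#$ has colour $2$. The \emph{successor} of an
event at time $\tau$ is the first event at a time greater than
$\tau+1$. A simple automaton finds it by resetting $x$ and skipping
events as long as $x\le 1$.

\begin{definition}
  A timed word over $\Sigma$ is \emph{well-formed} if:
  \begin{description}
  \item[(W1)] it starts with $\#$, it contains infinitely many $\#$,
    and adjacent letters have different colours;
  \item[(W2)] the successor of each $\#$ is the next $\#$;
  \item[(W3)] every event has the same colour as its successor.
  \end{description}
\end{definition}

If we erase the colours from the letter sequence of a well-formed
word, we get $\#r_0\#r_1\#\cdots$ with nonempty words $r_n$ over
$\Gamma$.

\begin{lemma}\label{lem:encoding}
  In a well-formed word the successor function maps the events of
  $r_n$ injectively to events of $r_{n+1}$, so the word defines a
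  table. Every straight table is defined by some well-formed word.
\end{lemma}
\begin{proof}
  By (W2) consecutive letters $\#$ are more than one time unit apart,
  so every event has a successor. The successor function is
  non-decreasing. By (W1) and (W3), adjacent events have successors of
  different colours, so the function is strictly increasing. By (W2)
  it sends the two letters $\#$ around $r_n$ to the two around
  $r_{n+1}$. This gives the first claim.

  Now take a straight table, and give the cell $(n,k)$ the colour
  $k\bmod 2$. Number the letters of the block $\#r_n$ by
  $j=0,1,\dots,|r_n|$, and put the $j$-th letter at time
  \begin{equation}\label{eq:times}
    \tau(n,j)=n+\phi\Bigl(j+\frac{n}{n+1}\Bigr),
    \qquad\text{where }\phi(u)=\frac{u+1}{u+2}.
  \end{equation}
  On $[0,\infty)$ the function $\phi$ is strictly increasing, with
  values in $(0,1)$. So we get a timed word, and the block $\#r_n$
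  lies in the interval $(n,n+1)$. Since
  $0<\frac{n+1}{n+2}-\frac{n}{n+1}<1$, we have
  $\tau(n+1,j')>\tau(n,j)+1$ iff $j'\ge j$. Hence the successor of the
  $j$-th letter of a block is the $j$-th letter of the next block. The
  word is thus well-formed, and it defines the given table.\qed
\end{proof}

\begin{lemma}\label{lem:drift-automaton}
  The automaton of Figure~\ref{fig:drift} accepts a well-formed word
  iff the table of this word has a drifting thread.
\end{lemma}
\begin{proof}
  An infinite run that leaves $q_0$ resets $x$ exactly once in each
  row from some row on. Suppose that it does so at the cell $(n,k)$.
  It then starts reading $r_{n+1}$ in state $q_2$. At each position
  smaller than $s_n(k)$ we have $x\le 1$, and the run may either stay
  in $q_2$ or reset $x$ and go to $q_3$. If it reaches the position
  $s_n(k)$ in $q_2$ then $x>1$, and it must reset $x$ and go to $q_1$.
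  So the sequences of cells at which such runs reset $x$ are exactly
  the threads. The run enters $q_3$ precisely when the inequality in
  the definition of a thread is strict, and leaves $q_3$ at the next
  $\#$.\qed
\end{proof}

\section{A pattern revealing infinite branches}
\label{sec:trails}

We now run a machine on a stable table, and define a pattern in the
table that witnesses an infinite branch of a tree. A simple automaton
can search for this pattern, and this will give the lower bound.

An \emph{enumerator} $M$ is a deterministic Turing machine with one
tape, whose squares are numbered $0,1,2,\dots$. On input
$\alpha\in\bits$, the square $k$ holds the read-only bit $\alpha(k)$
and a work symbol, initially blank. The head starts on square $0$ and
moves by at most one square in a step; a left move on square $0$
leaves it in place. We require that $M$ never halts and that, on every
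input, its head visits every square.

An enumerator has two distinct special states, $\sfrom$ and $\sto$.
They define a directed graph $G_M(\alpha)$ on $\Nat$. There is an edge
$i\to j$ when, for some $t<t'$, after $t$ steps $M$ is in state
$\sfrom$ on square $i$, after $t'$ steps it is in state $\sto$ on
square $j$, and it is not in state $\sto$ in between.

\begin{lemma}\label{lem:enumerator}
  From a tree family $T$ one can compute an enumerator $M$ such that
  $\alpha\in\WF(T)$ iff $G_M(\alpha)$ has no infinite path.
\end{lemma}
\begin{proof}
  Fix a computable bijection $i\mapsto u_i$ from $\Nat$ to $\Nat^*$.
  The machine goes through all pairs $(i,j)$. For each pair it uses
  $T$ to test whether $u_j$ belongs to $T(\alpha)$ and extends $u_i$
  by one number. It then walks to square $i$, and next to square $j$.
  If the test was positive, it passes through $\sfrom$ on the first
  square and through $\sto$ on the second. These states are not used
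  otherwise. So $G_M(\alpha)$ is the child relation of
  $T(\alpha)$.\qed
\end{proof}

From now on fix an enumerator $M$, with set of states $S$ and work
alphabet $W$. We consider tables over
$\Gamma=\{0,1\}\times W\times(S\cup\{-\})$. A letter gives a bit, a
work symbol and, if it carries the head, the current state.

A \emph{snapshot} is a row with exactly one head. It is \emph{fresh} if
all its work symbols are blank and the head is at position $0$ in the
initial state. It is \emph{full} if the head is at its last position.
One step of $M$ turns a snapshot $r$ that is not full into a snapshot
$\nxt(r)$ of the same length. Each letter of $\nxt(r)$ is determined
by the corresponding letter of $r$ and its two neighbours, a missing
neighbour counting as $\#$.

\begin{definition}
  A table is a \emph{simulation} of $M$ if:
  \begin{description}
  \item[(S1)] all rows are snapshots, infinitely many of them are
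    full, and each full row is followed by a fresh row;
  \item[(S2)] if $r_n$ is not full, then
    $r_{n+1}(s_n(k))=\nxt(r_n)(k)$ for all $k<|r_n|$;
  \item[(S3)] if $r_n$ is full, then each of its cells has the same
    bit as its successor, and the successor of its last cell is not
    the last cell of $r_{n+1}$;
  \item[(S4)] there is no drifting thread.
  \end{description}
  A table has \emph{limit} $\alpha\in\bits$ if, for every $k$, all but
  finitely many rows have the bit $\alpha(k)$ at position $k$.
\end{definition}

Conditions (S2) and (S3) say nothing about cells that are not
successors. So a simulation may contain errors after every restart.
Here is the pattern we will look for.

\begin{definition}
  A \emph{link} goes from a cell $(n,i)$ carrying the state $\sfrom$
  to a cell $(m,j)$ carrying the state $\sto$, where $n<m$, the state
  $\sto$ does not occur in $r_{n+1},\dots,r_{m-1}$, and none of
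  $r_n,\dots,r_{m-1}$ is full. A \emph{trail} is an infinite sequence
  of links in which each link after the first starts in a descendant
  of the cell where the previous link ends.
\end{definition}

The next proposition is the core of the reduction.

\begin{proposition}\label{prop:core}
  From $M$ one can compute a simple TBA $\Bb_M$ with the following
  properties.
  \begin{enumerate}
  \item Every word rejected by $\Bb_M$ is well-formed, its table has a
    limit $\alpha$, and $G_M(\alpha)$ has no infinite path.
  \item There is a continuous map $\alpha\mapsto w_\alpha$ from
    $\bits$ to well-formed words such that the table of $w_\alpha$ has
    limit $\alpha$, and $\Bb_M$ rejects $w_\alpha$ iff $G_M(\alpha)$
    has no infinite path.
  \end{enumerate}
\end{proposition}

We prove it through
Lemmas~\ref{lem:faithful}--\ref{lem:automaton}. The first of them says
that the errors eventually spare any given part of the computation.

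\begin{lemma}\label{lem:faithful}
  Every simulation has a limit $\alpha$. Moreover, for every
  $K\in\Nat$ there are infinitely many $n$ such that:
  \begin{enumerate}
  \item[(a)] $s_m(k)=k$ for all $m\ge n$ and $k\le K$;
  \item[(b)] for each $t\le K$, the row $r_{n+t}$ is not full, and its
    first $K+1$ letters describe the squares $0,\dots,K$ after $t$
    steps of $M$ on $\alpha$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (S4) and Lemma~\ref{lem:drift} the table is stable. Suppose that
  the lengths of rows were eventually equal to some $\ell$. Then
  $s_m(\ell-1)=\ell-1$ for all large $m$. This contradicts (S3), as
  infinitely many rows are full. So the lengths tend to infinity.

  Given $K$, choose $N$ such that $|r_m|\ge K+2$ and $s_m(k)=k$ for
  all $m\ge N$ and $k\le K$. By (S2) and (S3) every cell has the same
  bit as its successor. Hence the bits at positions $0,\dots,K$ are
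  the same in all rows from $r_N$ on. Since $K$ is arbitrary, the
  limit $\alpha$ exists, and these bits are
  $\alpha(0),\dots,\alpha(K)$.

  By (S1) there are infinitely many $n\ge N$ with $r_n$ fresh. Each of
  them satisfies (a). We prove (b) by induction on $t$. The first
  $K+1$ letters of $r_n$ are correct because this row is fresh.
  Suppose that the first $K+1$ letters of $r_{n+t}$ are correct. After
  $t\le K$ steps the head of $M$ is on a square at most $K$. So the
  unique head of $r_{n+t}$ is among these letters, and the row is not
  full. If $t<K$, the first $K+1$ letters of $\nxt(r_{n+t})$ describe
  the tape after $t+1$ steps. By (S2) and (a) they are also the first
  $K+1$ letters of $r_{n+t+1}$.\qed
\end{proof}

\begin{lemma}\label{lem:path-to-trail}
  If a simulation has limit $\alpha$ and $G_M(\alpha)$ has an infinite
  path, then the simulation has a trail.
\end{lemma}
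\begin{proof}
  Let $i_0\to i_1\to\cdots$ be the path. We choose a link for each
  edge in turn. Let $t<t'$ be the steps that witness the edge
  $i_p\to i_{p+1}$, and put $K=t'$. Note that $i_p,i_{p+1}\le K$. Take
  $n$ as in Lemma~\ref{lem:faithful}, greater than the indices of all
  rows used by the previous links. By (b) there is a link from
  $(n+t,i_p)$ to $(n+t',i_{p+1})$. By (a) every cell $(m,i_{p+1})$
  with $m>n+t'$ is a descendant of its end. The link chosen for the
  next edge starts in such a cell, so the links form a trail.\qed
\end{proof}

Errors may create further links, and with them spurious trails. This
does no harm, because we need the converse only for one simulation of
each input.

\begin{lemma}\label{lem:straight}
  For every $\alpha$ there is a straight simulation $\Theta_\alpha$
  with limit $\alpha$ that has a trail iff $G_M(\alpha)$ has an
  infinite path. Any finite number of its rows is determined by a
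  finite prefix of $\alpha$.
\end{lemma}
\begin{proof}
  The table is straight and consists of stages $\ell=2,3,\dots$. Stage
  $\ell$ begins with the fresh row of length $\ell$ carrying the bits
  $\alpha(0),\dots,\alpha(\ell-1)$. It applies $\nxt$ until the row is
  full, which happens because the head of $M$ visits every square.
  Conditions (S1)--(S3) hold by construction, and (S4) holds by
  Lemma~\ref{lem:drift}. The limit is $\alpha$, and the stages up to
  $\ell$ depend only on the first $\ell$ bits.

  Every stage ends with a full row, so every link lies within one
  stage. The rows of a stage describe the first configurations of $M$
  on $\alpha$. Hence a link from position $i$ to position $j$ gives an
  edge $i\to j$ of $G_M(\alpha)$. In a straight table a cell and its
  descendants have the same position, so a trail gives an infinite
  path. The other direction is Lemma~\ref{lem:path-to-trail}.\qed
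\end{proof}

It remains to check that one clock suffices to detect the failure of
any of our conditions.

\begin{lemma}\label{lem:automaton}
  One can compute a simple TBA $\Bb_M$ that rejects exactly the
  well-formed words whose table is a simulation of $M$ without a
  trail.
\end{lemma}
\begin{proof}
  Consider the conditions in the order (W1)--(W3), (S1)--(S4), and
  absence of trails. For each condition we give a simple automaton
  that, among the words satisfying all earlier conditions, accepts
  exactly those violating this one. Their union is $\Bb_M$. Indeed, a
  word satisfying all the conditions is accepted by no component, and
  any other word is accepted by the component for the first condition
  it violates. A component that has seen a violation in a finite
  prefix moves to an accepting sink.

  \smallskip\noindent\emph{(W1) and (S1).} These are $\omega$-regular
  properties of the letter sequence. Their complements are recognised
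  without a clock.

  \smallskip\noindent\emph{(W2).} The automaton resets $x$ at some
  $\#$. It accepts if the next $\#$ comes with $x\le1$, or if some
  letter before the next $\#$ comes with $x>1$.

  \smallskip\noindent\emph{(W3).} The automaton resets $x$ at some
  event and remembers its colour. It skips events while $x\le1$, and
  accepts if the first event with $x>1$ has a different colour.

  \smallskip\noindent\emph{(S2) and (S3).} The automaton resets $x$ at
  some cell. It records in its state the label of the cell, the two
  neighbouring letters, and whether the row is full. All this is known
  at the next $\#$, hence before the successor of the cell. The
  automaton finds the successor as above, and accepts if its label
  contradicts the condition. If the chosen cell was the last of a full
  row, the automaton for (S3) also accepts when the successor is
  immediately followed by $\#$.

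  \smallskip\noindent\emph{(S4).} This is
  Lemma~\ref{lem:drift-automaton}.

  \smallskip\noindent\emph{Trails.} The automaton has three modes, and
  starts in the first.
  \begin{itemize}
  \item In mode \emph{wait} it skips events. On a letter carrying
    $\sfrom$ it may switch to mode \emph{travel}.
  \item In mode \emph{travel} it ignores the clock. It blocks on any
    $\#$ that immediately follows a letter carrying the head, including
    the letter on which this mode was entered. On the first letter
    carrying $\sto$ it resets $x$ and switches to mode \emph{hold}.
  \item In mode \emph{hold} it skips events with $x\le1$. On an event
    with $x>1$ it either resets $x$ and stays in this mode or, if the
    letter carries $\sfrom$, it may instead switch to \emph{travel}.
  \end{itemize}
  The only accepting state is a copy of \emph{hold}, which is entered
  from \emph{travel} and left at the next event. The completed periods
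  in mode \emph{travel} correspond exactly to links. In mode
  \emph{hold}, the events with $x>1$ are the successive descendants of
  the end of the last link. So the automaton has an accepting run iff
  there is a trail.\qed
\end{proof}

Proposition~\ref{prop:core} now follows. Its first item is given by
Lemmas~\ref{lem:automaton}, \ref{lem:faithful}
and~\ref{lem:path-to-trail}. For the second, let $w_\alpha$ be the
encoding of $\Theta_\alpha$ with the timestamps~\eqref{eq:times}. Each
prefix of $w_\alpha$ is determined by a prefix of $\alpha$, so the map
is continuous. By Lemmas~\ref{lem:straight} and~\ref{lem:automaton},
the word $w_\alpha$ is rejected iff $G_M(\alpha)$ has no infinite
path.

For a tree family $T$, we write $\Bb_T$ for the automaton $\Bb_M$ with
$M$ given by Lemma~\ref{lem:enumerator}. \emph{The limits of the words
  rejected by $\Bb_T$ are exactly the elements of $\WF(T)$.}

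\begin{theorem}\label{thm:main}
  Universality, inclusion and equivalence of timed B\"uchi automata
  are $\Pi^1_2$-complete. Moreover:
  \begin{enumerate}
  \item this holds already for simple automata over a two-letter
    alphabet;
  \item there is a fixed simple automaton $\Bb$ such that deciding
    $L(\Aa)\subseteq L(\Bb)$, for a given automaton $\Aa$ without
    clocks, is $\Pi^1_2$-complete.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The upper bounds are in Lemma~\ref{lem:upper}. The automaton
  $\Bb_{T_e}$ is computable from $e$, and it is universal iff
  $\WF(T_e)=\emptyset$. By Theorem~\ref{thm:kleene}, universality of
  simple automata is $\Pi^1_2$-hard. It is a special case of both
  inclusion and equivalence.

  To get two letters, let $\Sigma=\{c_1,\dots,c_m\}$ and code $c_i$ by
  $b^ia$. The new automaton accepts every word whose letter sequence
  is not an infinite concatenation of codes. On the other words it
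  simulates the old automaton, taking a transition for $c_i$ on the
  last letter of $b^ia$. Every timed word over $\Sigma$ has such a
  coding, as there is room for the letters $b$ before each event. So
  the new automaton is universal iff the old one is.

  For the second item, the set
  $\{0^e1\alpha\mid e\in\Nat,\ \alpha\in\WF(T_e)\}$ is $\Pi^1_1$, so
  it equals $\WF(U)$ for some tree family $U$. Put $\Bb=\Bb_U$. Let
  $\Aa_e$ be an automaton without clocks checking that, in every row,
  the bits agree with $0^e1$ on those of the positions $0,\dots,e$
  that exist. If $\alpha\in\WF(T_e)$ then $w_{0^e1\alpha}$ belongs to
  $L(\Aa_e)\setminus L(\Bb)$. Conversely, a word in this difference
  has a limit that starts with $0^e1$ and belongs to $\WF(U)$. Hence
  $L(\Aa_e)\subseteq L(\Bb)$ iff $\WF(T_e)=\emptyset$.\qed
\end{proof}

\begin{remark}\label{rem:conventions}
  The theorem remains true if timed words may have simultaneous
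  events, or bounded timestamps, or both. The first part of
  Lemma~\ref{lem:encoding} and the automata of
  Lemma~\ref{lem:automaton} need only that timestamps do not decrease,
  with (W2) read as also asserting that the successor exists. The
  words $w_\alpha$ are legal under all these conventions.
\end{remark}

\section{Consequences}
\label{sec:consequences}

In this section we apply the construction to complementation, to
counterexamples and to register automata. We then show that the
B\"uchi condition is essential. We write $\alpha\oplus\beta$ for the
sequence whose even bits are those of $\alpha$ and whose odd bits are
those of $\beta$.

\paragraph{Complementation and determinisation.}
The preimage of the complement of $L(\Bb_{T_*})$ under the map
$\alpha\mapsto w_\alpha$ is $\WF(T_*)$. So this complement is not
analytic. It is therefore not accepted by any nondeterministic model
whose runs are points of a Polish space, and where being an accepting
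run on a word is a Borel relation. Adding silent transitions,
stopwatches, counters or stacks to timed automata does not take us
outside this class.

\begin{corollary}
  Each of the following properties of a TBA $\Bb$ is
  $\Pi^1_2$-complete, even when $\Bb$ is simple:
  \begin{enumerate}
  \item the complement of $L(\Bb)$ is the language of a TBA;
  \item $L(\Bb)$ is the language of a deterministic TBA;
  \item $L(\Bb)$ is the language of a TBA without clocks.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Each property asserts the existence of an automaton satisfying a
  $\Pi^1_2$ condition, by Lemma~\ref{lem:upper}. In the first case the
  condition is that the two languages are disjoint and their union is
  universal. Since automata are finite objects, the properties are in
  $\Pi^1_2$.

  All three properties hold when $\Bb$ is universal. Each of them
  implies that the complement of $L(\Bb)$ is analytic: in the first
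  case by Lemma~\ref{lem:upper}, and in the other two because $L(\Bb)$
  is then Borel.

  Given $e$, let $T(\alpha\oplus\beta)$ be the tree consisting of
  $T_e(\alpha)$ and $T_*(\beta)$ under a new root. Then
  $\alpha\oplus\beta\in\WF(T)$ iff $\alpha\in\WF(T_e)$ and
  $\beta\in\WF(T_*)$. If $\WF(T_e)$ is empty then $\Bb_T$ is
  universal. Otherwise fix $\alpha\in\WF(T_e)$. The preimage of the
  complement of $L(\Bb_T)$ under the continuous map
  $\beta\mapsto w_{\alpha\oplus\beta}$ is $\WF(T_*)$. So this
  complement is not analytic, and all three properties fail.\qed
\end{proof}

\paragraph{Counterexamples.}
If a TBA accepts some word, then it accepts a word with an ultimately
periodic letter sequence~\cite{AD94}. This is why a search for cycles
decides emptiness. For rejected words the best bound of this kind is
$\Delta^1_2$.

\begin{corollary}
  Every non-universal TBA rejects a word that has a $\Delta^1_2$ code.
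  Conversely, for every $\Delta^1_2$ set $Z\subseteq\Nat$ there is a
  non-universal simple TBA that accepts all words whose letter
  sequence is computable from $Z$.
\end{corollary}
\begin{proof}
  By the proof of Lemma~\ref{lem:upper}, the codes of rejected words
  form a $\Pi^1_1$ set. Every nonempty $\Pi^1_1$ subset of
  $\Nat^\omega$ has a $\Delta^1_2$ member~\cite[Section~4E]{Mos09}.

  For the converse, let $\zeta$ be the characteristic sequence of the
  second Turing jump $Z''$. The set $Z''$ is $\Delta^1_2$, so the
  singleton $\{\zeta\}$ is $\Sigma^1_2$. Hence there is a nonempty
  $\Pi^1_1$ set $\WF(T)$ all of whose elements have the form
  $\zeta\oplus\beta$. The automaton $\Bb_T$ is not universal. Suppose
  that it rejects a word whose letter sequence is computable from $Z$.
  The limit of this word is computable from $Z'$, by the limit lemma,
  and it belongs to $\WF(T)$. Then $Z''$ is computable from $Z'$,
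  which is impossible.\qed
\end{proof}

\paragraph{One register.}
A \emph{data word} is an infinite sequence of pairs
$(a,d)\in\Sigma\times\Nat$. A \emph{one-register B\"uchi automaton} is
a nondeterministic B\"uchi automaton with a register, initially empty.
A transition may require that the current datum $d$ is equal to, or
different from, the content of the register, and it may then store
$d$. Over finite words, universality of such automata is
decidable~\cite{KF94,DL09}. Our arguments about tables did not assume
that the maps $s_n$ are increasing, so they apply here too.

\begin{theorem}
  Universality of one-register B\"uchi automata is $\Pi^1_2$-complete.
\end{theorem}
\begin{proof}
  The upper bound is proved as in Lemma~\ref{lem:upper}. Call a data
  word over $\Gamma\cup\{\#\}$ well-formed if its letter sequence is
  $\#r_0\#r_1\cdots$ with nonempty rows, the data within each row are
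  distinct, and each datum of a row occurs in the next row. Data
  attached to $\#$ are ignored. The first condition is
  $\omega$-regular. A violation of either of the others is detected by
  guessing the offending datum and storing it.

  A well-formed data word defines a table: the successor of a cell is
  the cell with the same datum in the next row. Every straight table
  is obtained by putting the datum $k$ at position $k$.

  The automata for (S1)--(S4) and for trails use the clock only to
  recognise the successor of the cell where it was last reset. After
  that successor they make no test until the next reset. Replace each
  reset by storing the datum. Replace $x>1$ by ``the letter is not
  $\#$ and the datum equals the register'', and $x\le1$ by the
  negation of this test. This gives Lemma~\ref{lem:automaton} for data
  words. By Lemmas~\ref{lem:enumerator}--\ref{lem:straight}, the
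  automaton built in this way from $T_e$ is universal iff
  $\WF(T_e)=\emptyset$.\qed
\end{proof}

\paragraph{A note on the acceptance condition.}
In a \emph{co-B\"uchi} automaton a run is accepting if it visits a
given set of states $F$ only finitely often. With one clock, this
change brings universality down to the first level of the arithmetical
hierarchy. The proof is a standard use of well-quasi-orders; an
analogous bound for one register is in~\cite{DL09}.

\begin{proposition}
  The set of universal one-clock timed co-B\"uchi automata is
  recursively enumerable.
\end{proposition}
\begin{proof}
  Let $\Bb$ be such an automaton. Replace all clock values above its
  largest constant by $\infty$, and call a finite set of pairs (state,
  clock value) a \emph{cloud}. A \emph{round} from a cloud $C$ is a
  finite timed word of duration at least $1$, such that every run from
  $C$ reading the whole word takes a transition into $F$. The round
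  leads to the cloud of last configurations of these runs. By
  K\"onig's lemma, a timed word is rejected iff it can be cut into
  infinitely many consecutive rounds from the initial cloud. Let $D_n$
  be the set of clouds from which $n$ consecutive rounds are possible.

  Write $C\preceq C'$ if there is an injection from $C$ to $C'$ that
  preserves states and the value $\infty$ and, on finite values,
  preserves integer parts, whether a value is an integer, and the
  relations $<$ and $=$ between fractional parts. By Higman's lemma
  this is a well-quasi-order, as in~\cite{OW04}. Given the injection,
  there is an increasing bijection $h$ of $\RR$ with $h(0)=0$ and
  $h(t+1)=h(t)+1$, such that $h(-v')=-v$ whenever a finite value $v$
  is sent to $v'$. The map $h$ preserves comparisons of time
  differences with integers. Applied to timestamps, it therefore turns
  $n$ rounds from $C'$ into $n$ rounds from $C$.

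  So the sets $D_0\supseteq D_1\supseteq\cdots$ are downward closed,
  and $D_N=D_{N+1}$ for some $N$. Every cloud in $D_N$ then has a
  round leading into $D_N$. Thus $\Bb$ is universal iff the initial
  cloud is outside $D_n$ for some $n$.

  For given $n$ this is decidable. Mark the last letters of $n$
  consecutive segments. The marked words whose segments all last at
  least $1$ are recognised by a timed automaton. The marked words on
  which some run of $\Bb$ reads a whole segment without a transition
  into $F$ are recognised with one clock. We ask whether the first
  language is included in the second. Over finite words, inclusion in
  a one-clock automaton is decidable~\cite{OW04}.\qed
\end{proof}

\section{Conclusions}

We have shown that inclusion of timed B\"uchi automata is
$\Pi^1_2$-complete, which answers the question of Alur and Dill. With
one clock the problem passes from decidable over finite words to
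$\Pi^1_2$-complete over infinite words. Further clocks and equality
guards make it no harder. Verification against such specifications
therefore cannot be reduced to the emptiness of a computable B\"uchi
system, even one with infinitely many states.

Our result does not affect the cost of checking emptiness, which is
the relevant problem when the forbidden behaviours are given. The
construction needs unboundedly many events per time unit, and
nondeterministic resets inside accepting cycles. It would be useful to
know which restrictions on these cycles, short of determinism, make
inclusion decidable.

\end{document}
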